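# A Complete and Invertible Post-Einsteinian Timing Model for Gravitational Wave Bursts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A highly eccentric compact binary emits one gravitational wave burst per orbit, and the arrival times of these bursts can test General Relativity (GR). The parameterized post-Einsteinian (ppE) burst model of Loutrel, Yunes and Pretorius has eight parameters, is expanded to first order in $1-e$, and is not known to be invertible. We construct a timing model that holds at every bound eccentricity and encodes a deviation of any size in a single function, a running chirp mass. Within the leading-order, orbit-averaged description, we prove that any $J+4$ arrival times determine the binary and $J$ ppE amplitudes uniquely, and that any $2J+4$ also determine the exponents. Both counts are optimal. We map perturbations of the dynamics to the running chirp mass in closed form and find the combinations that timing cannot detect. Finally, we prove that any five bursts distinguish dipole radiation of any strength from GR and determine that strength.

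## I. Introduction

Eccentric binaries radiate mostly near pericenter, where the gravitational field is strongest. Their signal is a train of short bursts, which can be searched for by stacking power in time-frequency tiles [1]. The spacing of the bursts records the dynamics of the source, much as pulse arrival times do for a pulsar.

Loutrel, Yunes and Pretorius (LYP) [2] extended the ppE framework [3] to these signals. They deformed the energy, the angular momentum and their fluxes by powers of the inverse pericenter distance. The result was a burst-to-burst map with four amplitudes and four exponents, to first order in the amplitudes and in $1-e$. They addressed the inverse problem in GR by a counting argument, and left open the degeneracies among the ppE parameters.

Burst timing has since been extended to third post-Newtonian (PN) order in GR [4], and to include third bodies [5] and modified dispersion [6]. Other eccentric tests use small-eccentricity expansions [7–9], deform the periastron advance at finite eccentricity [10], or check the decay of the eccentricity [11]. To our knowledge, none of these works proves that the data determine the parameters uniquely.

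Our construction draws on two existing ideas. One is to check the consistency of the chirp mass inferred for a circular binary [12,13]. The other is to use the braking index as a diagnostic of the inspiral [14]. The zero-counting method is classical [15]. Unlike the effective chirp masses of [16], the one defined here is constant in GR at every eccentricity.

### A. Executive Summary

Let $n$ number the bursts, let $T(n)$ be the radial period, and let a dot denote $d/dn$. Define

$$u=(2\pi/T)^{2/3},\qquad s=\ln u,\qquad x=e^2,\qquad z=1-x,$$

and the polynomials

$$F=96+292x+37x^2,\quad G=96+84x,\quad H=304+121x,\quad K=628+804x+\tfrac{111}{2}x^2 .$$

The proposed timing model is

$$t_{n+1}-t_n=T(n+\tfrac12),\tag{1}$$

$$\dot u=\frac{4\pi}{15}\,\hat{\mathcal M}^{5/3}\,u^{7/2}\frac{F}{z^{7/2}},\qquad \frac{dx}{ds}=-z\left[\frac{xH}{F}+\frac FK\frac{dm}{ds}\right].\tag{2}$$

Here $m(s)=\frac53\ln\hat{\mathcal M}$, and $\hat{\mathcal M}$ is the *running chirp mass*. We parameterize it as

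$$m=m_0+\sum_{j=1}^{J}\beta_j\,u^{b_j},\tag{3}$$

with distinct, nonzero real exponents $b_j$. We establish the following results.

**1. Completeness.** Every sequence with $\dot u>0$ and $\ddot u>0$ obeys Eq. (2) for exactly one function $m(s)$. Leading-order GR corresponds to constant $m$.

**2. Invertibility.** The numbers of arrival times below determine each model uniquely over its whole parameter space, and no smaller number does. The bursts need not be consecutive, provided the number of orbits between them is known.

| Model | Bursts |
|---|---|
| GR | $4$ |
| GR with dipole radiation of any strength | $5$ |
| Eq. (3), exponents fixed | $J+4$ |
| Eq. (3), exponents unknown | $2J+4$ |

**3. Degeneracies.** Equation (14) gives the running caused by a small deformation of the conservative or dissipative dynamics, exactly in $e$. It identifies all first-order timing degeneracies.

**4. High eccentricity.** As $e\to1$, the leading measurable timing effects of the LYP deformations reduce to two amplitudes, with fixed exponents $b=\frac12$ and $b=1$.

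**5. A signed test.** Dipole radiation makes $\hat{\mathcal M}$ decrease at every eccentricity. A fifth burst then arrives later than a GR fit to four earlier ones predicts. The 1PN terms of GR have the opposite sign for every mass ratio.

Section II treats GR and the inverse problem. Section III develops the ppE model, Sec. IV applies it to specific theories, and Sec. V discusses its limits. We use geometric units, and a prime denotes $d/dx$.

## II. Analytic Modeling in GR

### A. Mapping between Bursts

Let $M$ be the total mass, $\eta$ the symmetric mass ratio, and $p=z/(M^{2/3}u)$ the semilatus rectum in units of $M$. The leading-order changes per orbit are [17]

$$\dot u=\epsilon\,\frac{uF}{z},\qquad \dot p=-\epsilon\,pG,\qquad \dot x=-\epsilon\,xH,\qquad \epsilon=\frac{4\pi}{15}\eta\,p^{-5/2},\tag{4}$$

where $F=zG+xH$. LYP apply these changes as finite steps, whereas we integrate them in $n$. The increments differ at relative order $\epsilon$, which is 2.5PN. Along an inspiral,

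$$p\propto x^{6/19}H^{870/2299}.\tag{5}$$

With $\mathcal M=M\eta^{3/5}$, Eq. (4) becomes Eq. (2) with $\hat{\mathcal M}=\mathcal M$.

### B. The Running Chirp Mass

We call any three times continuously differentiable $u(n)>0$ with $\dot u>0$ and $\ddot u>0$ a *chirp*. For a chirp, $s$ can serve as the independent variable. Define

$$y=\ln\dot u,\qquad \sigma=\frac{dy}{ds}=\frac{u\ddot u}{\dot u^2}>0 .$$

The usual braking index is $(4+2\sigma)/3$.

Since $K=\frac72F+zF'$, we have $[\ln(F/z^{7/2})]'=K/(zF)$. Equation (4) then gives $\sigma=\Sigma(x)$, where

$$\Sigma=\frac72-\frac{xHK}{F^2},\qquad \Sigma'=-\frac{2P_0}{F^3},\tag{6}$$

$$P_0=9163776+2885632x+5842848x^2+6101204x^3-150960x^4 .$$

Let $x_-\approx-0.344$ be the larger root of $F$. On $(x_-,1)$ the polynomials $F$, $H$ and $K$ are positive. So is $P_0$, whose constant term exceeds the combined size of its negative terms there. Thus $\Sigma$ decreases strictly from $+\infty$ to $0$, passing through $7/2$ at $x=0$.

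For an arbitrary chirp we may therefore define $x=\Sigma^{-1}(\sigma)$ and

$$m=y-\tfrac72s+\Lambda(\sigma),\qquad \Lambda(\Sigma(x))=\ln\frac{15z^{7/2}}{4\pi F}.\tag{7}$$

Outside GR this $x$ is only a timing variable, and it may be negative. The function $\Lambda$ maps $(0,\infty)$ onto the real line, and

$$\Lambda_\sigma\equiv\frac{d\Lambda}{d\sigma}=\frac{KF^2}{2zP_0}>0 .\tag{8}$$

Equation (7) is the first of Eqs. (2). Differentiating it and using $\sigma=\Sigma(x)$ gives the second. Conversely, Eqs. (2) imply $\sigma=\Sigma(x)$, so $x$ and $m$ are unique. This proves Result 1. Because $m$ is built from the observed period alone, it does not depend on the coordinates used to describe the orbit.

### C. The Inverse Problem

The following statement replaces parameter counting.

> **Comparison lemma.** Suppose two chirps $A$ and $B$ give the same arrival times for bursts $n_1<\dots<n_N$, with $N\ge4$. Then $m_A(s)=m_B(s)$ at $N-3$ or more distinct values of $s$. If $m_A\equiv m_B$, the chirps coincide.

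To prove it, note that by Eq. (1) the values of $T_A-T_B$ at the half-integers between $n_j$ and $n_{j+1}$ sum to zero. This difference therefore vanishes somewhere in each of the $N-1$ disjoint intervals $[n_j+\frac12,n_{j+1}-\frac12]$.

It follows that the inverse functions $n_A(s)$ and $n_B(s)$ agree at $N-1$ points. Since $dn/ds=\exp(s-y)$, Rolle's theorem gives $N-2$ zeros of $\Delta=y_A-y_B$ between these points.

Now let $\bar\Lambda(s)>0$ be the mean of $\Lambda_\sigma$ between $\sigma_A(s)$ and $\sigma_B(s)$, and set $\chi=\exp\int ds/\bar\Lambda$. Equation (7) gives

$$m_A-m_B=\Delta+\bar\Lambda\frac{d\Delta}{ds}=\frac{\bar\Lambda}{\chi}\frac{d(\chi\Delta)}{ds}.\tag{9}$$

A second use of Rolle's theorem gives $N-3$ zeros of $m_A-m_B$.

If $m_A\equiv m_B$, then $\chi\Delta$ is constant and has a zero, so $\Delta\equiv0$. Then $n_A-n_B$ is constant and has a zero, so the chirps coincide. This completes the proof.

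In GR, $m$ is constant. Two binaries that share four arrival times therefore have the same $\mathcal M$, and hence the same period and eccentricity. The lemma also shows that a GR fit to four bursts of any chirp returns the value of $\hat{\mathcal M}$ at some intermediate period.

Three bursts cannot suffice. The model has four parameters, including the time origin, and by invariance of domain no continuous map from an open subset of $\mathbb R^d$ to a lower-dimensional space is injective. The same theorem shows that the quadruples of arrival times produced by binaries with $0<e<1$ form an open set. Any small deviation in four arrival times can thus be fitted exactly in GR, so a timing test needs at least five.

Five bursts also reveal the sign of the running. Suppose $m_A$ decreases strictly, and a GR binary $B$ reproduces four bursts of $A$. By Eq. (9), $\chi\Delta$ first increases and then decreases, so $\Delta<0$ beyond its second zero. Beyond the third crossing of the periods we then have $n_A(s)>n_B(s)$, or equivalently $T_A(n)>T_B(n)$. Hence

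$$m_A\text{ strictly decreasing}\ \Longrightarrow\ t^A_n>t^B_n\quad\text{for all }n>n_4 .\tag{10}$$

If $m_A$ increases strictly, the later bursts arrive early instead.

## III. Modeling beyond GR

### A. A Parameterized post-Einsteinian Timing Framework

The model (1)–(3) depends on a time origin, initial values of $u$ and $x$, the constant $m_0$, and the ppE parameters. The amplitudes $\beta_j$ need not be small.

A nonzero linear combination of $r$ distinct real exponentials has at most $r-1$ real zeros [15]. For two models with the same exponents, $m_A-m_B$ has at most $J+1$ terms, and so at most $J$ zeros unless it vanishes identically. If the models share $J+4$ arrival times, the lemma supplies $J+1$ zeros. All their parameters are then equal.

If the exponents are unknown, the difference has at most $2J+1$ terms, and $2J+4$ bursts force it to vanish. This fixes every nonzero amplitude and its exponent, up to the ordering of the terms.

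In both cases the number of bursts equals the number of parameters, so it is optimal by invariance of domain.

The family (3) also approximates every chirp. Polynomials in $u$ approximate $m$ uniformly on a compact range of periods. The solutions of $dy/ds=\Lambda^{-1}(m-y+\frac72s)$ depend continuously on $m$ in this norm, and so do the arrival times.

The remaining tile data of LYP are fixed by the burst frequency, which for $x\ge0$ can be written as

$$f_{\rm GW}=\mathcal B(s)\,\frac{(1+e)^{1/2}}{(1-e)^{3/2}\,T},$$

with $\mathcal B=1$ in their GR model. Once timing has determined $e=\sqrt x$, each measured frequency gives one value of $\mathcal B$ directly. We therefore concentrate on timing.

### B. Deformations of the Dynamics

We now set $M=1$ and label orbits by their conserved quantities. With $E$ and $L$ the energy and angular momentum per reduced mass, let $\mathcal E=-2E$, $p=L^2$ and $x=1-\mathcal Ep$. A general small deformation at $k$PN order is

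$$u=\mathcal E\,[1+p^{-k}\Theta],\qquad \dot{\mathcal E}=\frac\epsilon p\,[F+p^{-k}\delta F],\qquad \dot p=-\epsilon p\,[G+p^{-k}\delta G].\tag{11}$$

Here $\Theta$, $\delta F$ and $\delta G$ are arbitrary smooth functions of $x$, and $k$ is real. The LYP deformations are of this form, because the inverse pericenter distance is $(1+e)/p$.

We work to first order in these three functions. Define

$$\mathcal L_j=-xH\partial_x+jG,$$

so that $d[p^{-j}X(x)]/dn=\epsilon p^{-j}\mathcal L_jX$ on an undeformed inspiral. The running follows in three steps.

First, replace $x$ by $1-up=x-p^{-k}z\Theta$. The equations for $\dot u$ and $\dot p$ then take the form (11) with $\Theta=0$, and with the flux corrections

$$\tilde F=\delta F+z\Theta F'+\mathcal L_{k+1}(z\Theta),\qquad \tilde G=\delta G+z\Theta G'.\tag{12}$$

Second, relabel the orbits by $\bar p=p(1+p^{-k}\xi)$ and $\bar x=1-u\bar p$. This changes $p^{-7/2}F$ by $-p^{-k-7/2}K\xi$. The choice $\xi=-\tilde F/K$ therefore restores the GR form of $\dot u$. The other equation becomes $d\ln\bar p/dn=-\bar\epsilon\,[G(\bar x)+p^{-k}G_*]$, where $\bar\epsilon=\epsilon(\bar p)$ and

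$$G_*=\tilde G+\left(\mathcal L_{k-5/2}-zG'\right)\frac{\tilde F}{K}.\tag{13}$$

Third, at fixed $u$ we have $\partial y/\partial\ln\bar p=-K/F$, while $d\ln\bar p/ds=-z(G+p^{-k}G_*)/F$. Hence $\sigma=\Sigma(\bar x)+p^{-k}zKG_*/F^2$. Equations (7) and (8) now give

$$\boxed{\;m=\tfrac53\ln\mathcal M+p^{-k}\mu_k(x),\qquad \mu_k=\frac{K^2}{2P_0}\,G_*\;}\tag{14}$$

Contributions of different orders add. Evaluating Eq. (14) along the track (5) and inserting it in Eq. (2) gives the first-order timing model of the theory at any eccentricity.

The conservative function $\Theta$ follows from the radial action [18]. Suppose the Hamiltonian per reduced mass changes by $\delta\mathcal H$, with $\oint\delta\mathcal H\,dt=2\pi p^{1/2-k}A(x)$ on a Kepler orbit. At fixed $E$ and $L$, the radial action changes by $-p^{1/2-k}A$. The period is $2\pi$ times the $E$ derivative of the action, so

$$\Theta=\tfrac43\,z^{3/2}A'(x).\tag{15}$$

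The erratum to [2] considers terms of the form

$$\delta\mathcal H=-r^{-k}\left(\frac{\tilde\alpha}{r}+\frac{\tilde\beta}{2}v_\phi^2+\frac{\tilde\gamma}{2}v_r^2\right).$$

Using $v_\phi^2=p/r^2$ and $v_r^2=2/r-p/r^2-\mathcal E$, we find

$$A=-\tilde\alpha\,\Phi_{k-1}-\tfrac12\tilde\beta\,\Phi_k-\tfrac12\tilde\gamma\,(2\Phi_{k-1}-\Phi_k-z\Phi_{k-2}).\tag{16}$$

Here $\Phi_\nu={}_2F_1(-\frac\nu2,\frac{1-\nu}2;1;x)$ is the average of $(1+e\cos\psi)^\nu$ over $\psi$.

### C. Degeneracies

By Result 1, a deformation can be absorbed into the GR parameters along an arc of the inspiral if and only if its running is constant there. This has two consequences.

**At a single order**, the three functions in Eq. (11) enter only through $G_*$. For any $\Theta$ and $\delta F$, there is exactly one $\delta G$ with $G_*=0$. The resulting deformation has no measurable first-order timing effect, however many bursts are observed.

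**Different orders** cannot hide one another, apart from one exceptional spacing. Suppose that the $\mu_k$ are analytic on $[0,1)$ and that no two of the finitely many orders differ by a multiple of $19/6$. This condition holds for all integer and half-integer orders from $-1$PN through 8PN.

By Eq. (5), $p^{-k}\mu_k$ is then $x^{-6k/19}$ times an analytic function. If the sum of these terms is constant on an arc, it is constant on $(0,1)$ by analytic continuation. The exponents $-6k/19$ are distinct modulo one, so expanding at $x=0$ shows that each term is separately constant.

As a check, take $\Theta=0$ and $\delta F(0)=\delta G(0)$. Equation (14) gives

$$\mu_k(0)=\left(1+\frac{6k}{19}\right)\frac{\delta F(0)}{96}.$$

This vanishes at $k=-19/6$, the order at which a small eccentricity enters the inspiral. It also shows that near circularity the exponent in Eq. (3) is the usual PN order, $b=k$.

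### D. The High-Eccentricity Limit

Suppose that near $z=0$ each function in Eq. (11) is an analytic function plus $z^{3/2}$ times an analytic function. This covers the LYP amplitudes, and Eq. (16) for integer $k\ge1$.

Equation (14) differentiates $z\Theta$ twice and $\delta F$ once. Hence $\mu_k=\mu_a+z^{1/2}\mu_b$, with $\mu_a$ and $\mu_b$ analytic. Along the track, $p$ is analytic in $z$, with $d\ln p/dz=-36/85$ at $z=0$, and $z=pu$. Therefore

$$m=m_0+\beta_{1/2}\,u^{1/2}+\beta_1\,u+O(z^{3/2}),\tag{17}$$

$$\beta_{1/2}=\left[p^{1/2-k}\mu_b\right]_{z=0},\qquad \beta_1=\left[p^{1-k}\left(\partial_z\mu_a+\tfrac{36}{85}k\mu_a\right)\right]_{z=0}.$$

The PN order $k$ has dropped out of the exponents. To this accuracy, the eight LYP parameters affect the timing only through two measurable numbers. Any six bursts determine the two-term model.

If the losses per orbit, $\delta F$ and $\delta G$, are analytic at $z=0$, then $\mu_b$ depends on $\Theta$ alone. A lowest half-integer term $\theta z^{j+3/2}$ in $\Theta$ produces the term

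$$\tfrac{2975}{528}\left(j+\tfrac32\right)\left(j+\tfrac52\right)\theta\,z^{j+1/2}$$

in $\mu_k$. No analytic change in the losses can cancel it.

Finally, $\beta_1$ contains the term $\frac7{528}\,p^{1-k}\,\partial_z^2\delta F$. Flux amplitudes known only to first order in $1-e$ therefore do not determine even the leading dissipative timing observable.

## IV. Burst Models in Modified Gravity

### A. Dipole Radiation

In Einstein-Dilaton-Gauss-Bonnet (EDGB) gravity and in Brans-Dicke (BD) theory, the leading correction is dipole emission. The fluxes given in [2] (see also [19]) replace $F$, $G$ and $H$ in Eq. (4) by

$$f=F+\lambda(2+x),\qquad g=G+2\lambda,\qquad h=H+3\lambda,\qquad \lambda=\tfrac52\mathcal S^2p.\tag{18}$$

In the notation of [2], $\mathcal S^2$ equals $\mathcal S_{\rm EDGB}^2$ or $2\mathcal S_{\rm BD}^2/\omega_{\rm BD}$.

To first order in $\lambda$, Eq. (14) gives

$$\delta m=\lambda\,\frac{130624+557344x+382228x^2+3381x^3+\frac{1221}{2}x^4}{P_0},$$

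so that $\beta_1\approx-0.01407\,\lambda p$. If instead the dipole amplitude is truncated at first order in $1-e$, with everything else kept exact, one finds $-0.02231\,\lambda p$. This error of about 59% persists as $e\to1$.

We now treat Eq. (18) exactly, for all $\lambda\ge0$ and $0<x<1$. Differentiating along the inspiral gives $\ddot u=2\epsilon^2uS/z$ and $\dddot u=2\epsilon^3uR/z$, where

$$2S=-xh\,\partial_xf+g\left(\tfrac72-\lambda\partial_\lambda\right)f,\qquad R=-xh\,\partial_xS+g\,(6-\lambda\partial_\lambda)S.\tag{19}$$

The polynomial $S$ is positive, so every solution is a chirp. It follows that

$$\sigma=\frac{2zS}{f^2},\qquad \tau\equiv\frac{d\sigma}{ds}=\sigma-2\sigma^2+\frac{2z^2R}{f^3}.$$

Appendix A proves that, throughout this domain,

$$\left.\frac{\partial\sigma}{\partial x}\right|_\lambda<0,\qquad \left.\frac{\partial\tau}{\partial\lambda}\right|_\sigma<0 .\tag{20}$$

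At fixed $\lambda$, $\sigma$ decreases from $\frac72-w$ at $x=0$ to zero at $x=1$, where $w=\lambda/(48+\lambda)$. Each level set of $\sigma$ is therefore a single curve that starts at $\lambda=0$ and is parameterized by $\lambda$. Along it, $\tau$ decreases strictly. Hence the map $(x,\lambda)\mapsto(\sigma,\tau)$ is injective.

A level curve ends either at $x=0$, where $\tau=w(1-w)$, or at $\lambda=\infty$, where $\tau=108xz/(2+x)^4$. Both limits are nonnegative, so $\tau>0$ throughout the domain.

**Detection.** Equation (7) gives $dm/ds=\sigma-\frac72+\Lambda_\sigma\tau$, which vanishes at $\lambda=0$. By Eq. (20), it is negative for every $\lambda>0$. Equation (10) then shows that no GR binary can reproduce five arrival times of a dipole-emitting binary. A GR fit to the first four always predicts the fifth too early.

**Measurement.** Suppose two solutions of Eq. (18) share five arrival times. As in the comparison lemma, $y_A-y_B$ has three zeros, so $\sigma_A=\sigma_B$ at two values of $s$. Since $\tau>0$, each $\sigma(s)$ can be inverted. Rolle's theorem for $s_A(\sigma)-s_B(\sigma)$ then gives a value of $\sigma$ at which $\tau_A=\tau_B$.

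By injectivity, the two solutions pass through the same point $(x,\lambda)$. The equations for $(x,\lambda)$ as functions of $s$ are autonomous, so the solutions differ at most by a shift in $s$. This shift vanishes, because $\sigma$ is strictly increasing and $\sigma_A=\sigma_B$ somewhere. Finally, $y_A-y_B$ and then $n_A-n_B$ are constants that have zeros, so both vanish.

Any five bursts thus determine $\mathcal M$, the period, the eccentricity and $\lambda$. Equivalently, they fix the dipole combination $\mathcal S^2\eta^{2/5}$. Four cannot, by invariance of domain.

### B. The Conservative Sector of EDGB Gravity

The erratum to [2] gives $k=2$, $\tilde\alpha=-\zeta/6$, $\tilde\beta=0$ and $\tilde\gamma=-\zeta$, where $\zeta$ is the dimensionless coupling. Equations (15) and (16) yield

$$A=\zeta\left(\tfrac16+\tfrac14x\right),\qquad \Theta=\tfrac13\zeta z^{3/2}.$$

The period at fixed energy therefore changes by the fraction $-\frac12\zeta z^{3/2}p^{-2}$. This agrees with $\delta T/T+\frac32\delta E/E$ as computed from Eqs. (22) and (23) of that erratum.

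The term linear in $1-e$, which is retained there as $\alpha_{\rm ppE}$, cancels in this combination. It reflects the labeling of orbits by their turning points. The invariant change in the period begins at order $(1-e)^{3/2}$, and it feeds $\beta_{1/2}$.

### C. Comparison with the 1PN Terms of GR

The PN corrections of GR also produce a running. Appendix B shows that, to first order in $1/p$, they make $m$ increase strictly for all $0\le e<1$ and $0<\eta\le\frac14$. At this order they make the fifth burst early, so they cannot explain a late one. By Sec. III C, the 1PN and dipole terms also cannot cancel along any arc of the inspiral.

## V. Discussion

We have reduced the timing content of the ppE burst framework to one observable function. The resulting model requires no expansion in eccentricity or in the size of the deviation. Its parameters are globally identifiable from the smallest number of bursts that their count allows.

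These results have three limits.

- **Baseline.** As in [2], the dynamics is orbit averaged and nonspinning, with a leading-order GR baseline. We have treated higher PN terms only at first order. We have not found the optimal number of bursts when they are included with an unknown mass ratio.
- **Dipole model.** The statements for arbitrary strength concern Eq. (18). A specific theory at strong coupling will have further corrections.
- **Noise.** Uniqueness does not guarantee a precise measurement.

The size of the signal can be estimated from a Taylor expansion. For five bursts spaced by $\Delta n$ orbits on a short arc, the delay of the fifth is

$$\delta t\simeq-\frac32\,T\,(\Delta n)^4\,\frac{\dot s^{\,3}}{\Lambda_\sigma}\frac{dm}{ds}.$$

This delay is a fourth difference of arrival times. For equal, independent timing errors, its uncertainty is about $\sqrt{70}$ times that of one burst. Widely spaced bursts are therefore much more informative. Turning this estimate into projected constraints requires an analysis with detector noise and a higher-order baseline.

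## Appendix A: Proof of the Dipole Inequalities

Let $\mathcal C=1+z\partial_x$, so that $\partial_x(X/z)=\mathcal CX/z^2$. Define

$$P=2S\,\mathcal Cf-f\,\mathcal CS,\qquad Q=-\det\begin{pmatrix}\mathcal Cf&f&\partial_\lambda f\\ \mathcal CS&2S&\partial_\lambda S\\ \mathcal CR&3R&\partial_\lambda R\end{pmatrix}.$$

Then

$$\frac{\partial\sigma}{\partial x}=-\frac{2P}{f^3},\qquad \left.\frac{\partial\tau}{\partial\lambda}\right|_\sigma=-\frac{2z^2Q}{f^3P}.\tag{A1}$$

The first identity follows by writing $\sigma=2(S/z)(f/z)^{-2}$.

For the second, note that the variation of $2(R/z)(f/z)^{-3}$ at fixed $\sigma$ is a linear form in $(\delta f,\delta S,\delta R)$. It vanishes on the first column of the matrix, which represents a change of $x$. It also vanishes on the second column, which represents a rescaling that leaves both ratios fixed. Its $\delta R$ coefficient is $2z^2/f^3$, while the corresponding cofactor of the determinant is $P$. Where $P\neq0$, these facts determine the form and give Eq. (A1).

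Write $S=\sum_j\lambda^jS_j$, and likewise for $R$, $P$ and $Q$. Expanding Eq. (19) and the definitions above gives the following coefficients, listed in increasing powers of $x$. The polynomial $P_0$ is the one in Eq. (6).

| | Coefficients |
|---|---|
| $S_0$ | 16128, 18784, 20226, 962 |
| $S_1$ | 576, 762, 63 |
| $S_2$ | 5, 1 |
| $R_0$ | 9289728, 13237760, 6547040, 4975980, 135642 |
| $R_1$ | 470016, 545088, 341130, 14100 |
| $R_2$ | 7680, 7094, 467 |
| $R_3$ | 40, 5 |
| $P_1$ | 345472, 270656, 154374, −6370, −407 |
| $P_2$ | 4084, 2746, −66, −11 |
| $P_3$ | 18 |
| $Q_0$ | 182982279168, 3054107033600, 1268955226112, −1415002198016, −837578963904, 15575655360, 15959742220, −139487040 |
| $Q_1$ | 8933572608, 103216586752, 23510233600, −16908430080, 433245572, 1114613588, −7091040 |
| $Q_2$ | 181733376, 1098247936, 90173696, 17155040, 27968512, −89760 |
| $Q_3$ | 1977984, 3404160, 222336, 310596 |
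| $Q_4$ | 8640, 792, 1386 |

A polynomial of degree $d$ whose coefficients have partial sums $a_0,\dots,a_d$ can be written as $(1-x)\sum_{i<d}a_ix^i+a_dx^d$. It is therefore positive on $[0,1]$ whenever all the $a_i$ are positive. Every $P_j$ and $Q_j$ has this property. Thus $P>0$ and $Q>0$ for all $\lambda\ge0$, which proves Eq. (20).

## Appendix B: Running at 1PN Order

Let $x$ be the square of the time eccentricity, and let $p=z/u$ with $M=1$. The 1PN evolution equations for the radial frequency and the eccentricity [20] then have the form (11), with $\mathcal E$ replaced by $u$, $\Theta=0$, $k=1$ and

$$\delta F=\tfrac1{56}(20368+219880x+197022x^2+11717x^3)-\tfrac\eta2(528+5700x+5061x^2+296x^3),$$

$$\delta G=\tfrac1{56}(20368+126592x+30070x^2)-\tfrac\eta6(1584+10516x+2440x^2).$$

Equation (14) gives $\mu_1=W/P_0$, where $W=U/112-\eta V/6$ and

| | Coefficients |
|---|---|
| $U$ | 5116441600, −2259734016, −10248529728, −11232198720, −5310629040, −407125248, −13374723 |
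| $V$ | 198950400, 44435456, −3146800, −94739580, −119459730, −7112880, −258741 |

For $0\le\eta\le\frac14$, this has the form $W=c_0-\sum_{i=1}^6c_ix^i$, with all $c_i>0$ and $c_0>c_1$. Let $Y=GP_0+xHP_0'$. Then

$$\frac{pP_0^2}{\epsilon}\,\dot m=WY-xHP_0W'=(c_0-c_1x)\,Y+c_1xHP_0+\sum_{i\ge2}c_ix^i\,(iHP_0-Y).$$

On $[0,1]$ we have $2G\le H$ and $0\le xP_0'\le\frac32P_0$, the latter by the partial-sum criterion of Appendix A. Hence $0<Y\le2HP_0$. The first term on the right is positive and the others are nonnegative, so $\dot m>0$.
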